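\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}

\title{A short proof of Eldan's bounds on extremal points of high dimensional random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sample a Brownian motion in $\RR^n$ at Poisson times. Eldan showed that the intensity at which the starting point is extremal with probability $1/2$ lies between $e^{cn/\log n}$ and $e^{Cn\log n}$. We give a short, self-contained proof, which yields the bounds $e^n-1$ and $2\cdot 16^n$. It consists of one induction on the number of steps, followed by Markov's inequality. The simple random walk on $\ZZ^n$ is treated as well.
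\end{abstract}

\section{Introduction}

How many steps must a random walk in $\RR^n$ make before it surrounds its starting point? The purpose of this note is to show that the question can be answered by one elementary induction.

We use the setting of Eldan \cite{E}. Given a walk $S_0=0,S_1,\dots,S_N$ in $\RR^n$, call the origin \emph{extremal} if it lies on the boundary of $\conv\{S_0,\dots,S_N\}$. Equivalently, some unit vector $u$ satisfies $\langle u,S_k\rangle\ge0$ for all $k$. Let $B$ be a standard Brownian motion in $\RR^n$, and let $t_1<\dots<t_N$ be an independent Poisson process of intensity $\alpha$ on $[0,1]$. Write $p(n,\alpha)$ for the probability that the origin is extremal for the walk $S_k=B(t_k)$, and $\alpha(n)$ for the least $\alpha$ with $p(n,\alpha)\le\frac12$.

\begin{theorem}\label{main}
For every $n\ge1$,
$$e^n-1\le\alpha(n)\le 2\cdot16^n .$$
In particular, $e^{cn/\log n}<\alpha(n)<e^{Cn\log n}$ for all $n\ge2$, with $c=\frac13$ and $C=5$.
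\end{theorem}

The second assertion is the main theorem of \cite{E}. A few more lines give its lattice counterpart, whose proof is outlined in \cite{E}.

\begin{theorem}\label{discrete}
Let $N(n)$ be the least $N$ such that the origin is extremal for the $N$-step simple random walk on $\ZZ^n$ with probability at most $\frac12$. For every $n\ge1$,
$$e^n\le N(n)\le 32\,n^4\,16^n .$$
\end{theorem}

The exponential order of growth is known, and our contribution is the proof. Eldan constructed a separating vector for the lower bound and counted facets for the upper bound. Tikhomirov and Youssef \cite{TY} removed his logarithms, using Gordon's escape theorem among other tools. Kabluchko, Vysotsky and Zaporozhets \cite{KVZ} then found an exact formula, Theorem \ref{formula} below. They reduced the problem to counting the Weyl chambers met by a generic subspace, and made the count with characteristic polynomials and the theorems of Whitney and Zaslavsky.

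We know of three later proofs of this formula. Petrov, Randon-Furling and Zaporozhets \cite{PRZ} use generating functions and the conic Gauss--Bonnet formula. Kabluchko and Tarasov \cite{KT} show that the count is unchanged when the steps are deformed, and evaluate it at a special configuration by means of records and Wendel's theorem \cite{W} on independent points. The shortest, by Bolotin and Zaporozhets \cite{BZ}, uses an identity for valuations to pass from partial sums to sums over the cycles of a random permutation, and then also applies Wendel's theorem.

The classical proof of Wendel's theorem is Schl\"afli's induction for the number of regions cut out by hyperplanes. Our observation is that this induction can be run on the walk itself, provided that the last step may be \emph{merged} with an earlier one as well as deleted. No reduction to independent points is then needed, and no theory of arrangements or valuations. The count rests on the fact that $k$ disjoint cuts divide a convex set into $k+1$ pieces.

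Several ingredients are borrowed. The passage to chambers is from \cite{KVZ}. Cover \cite{C} counted the orderings induced by linear functionals through a recursion of the same type. The recursion (\ref{rec}) and the Bernoulli form of the formula appear in \cite{KT}. That paper also derives the recursion by an insertion argument, which we know only from the outline in its introduction, and we claim no priority for that idea. The key step here is identity (\ref{key}). It holds for each generic configuration separately, so it shows that the count is constant and finds its value at the same time.

Section \ref{secformula} contains the induction. The two halves of Theorem \ref{main} are deduced in Sections \ref{seclower} and \ref{secupper}, and Theorem \ref{discrete} in Section \ref{secdiscrete}. In Section \ref{secremarks} we identify the exponent. None of the proofs relies on the papers cited above.

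Throughout, $\xi_2,\xi_3,\dots$ are independent $\{0,1\}$-valued variables, independent of everything else, and
$$\PP(\xi_k=1)=\frac1{2k},\qquad Y_N=\xi_2+\dots+\xi_N,\qquad Y_0=Y_1=0 .$$
``Almost every'' refers to Lebesgue measure.

\section{The Exact Formula}\label{secformula}

This section proves the following form of the formula of \cite{KVZ}.

\begin{theorem}\label{formula}
Let $n,N\ge1$. Suppose that $X=(X_1,\dots,X_N)$ has a density on $(\RR^n)^N$, and that its law is unchanged when the $X_i$ are permuted or any of them change sign. Then the origin is extremal for the walk $S_k=X_1+\dots+X_k$ with probability $\PP(Y_N<n)$.
\end{theorem}

A \emph{chamber} of $\RR^N$ is one of the $2^NN!$ disjoint open convex cones
$$\{w\in\RR^N:\ \eps_1w_{\sigma(1)}>\dots>\eps_Nw_{\sigma(N)}>0\},$$
where $\sigma$ is a permutation and $\eps_i=\pm1$. Thus a chamber prescribes the signs of the coordinates and the order of their absolute values. For $x=(x_1,\dots,x_N)\in(\RR^n)^N$, put
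$$L(x)=\{w\in\RR^N:\ w_1x_1+\dots+w_Nx_N=0\},$$
and let $R(x)$ be the number of chambers that meet $L(x)$. The function $R$ is Borel, since the set of $x$ for which $L(x)$ meets a given chamber is the projection of a $\sigma$-compact set. Almost every $x$ has rank $\min(n,N)$, and then $\dim L(x)=\max(N-n,0)$.

\begin{lemma}\label{count}
Let $N\ge1$ and $n\ge0$. For almost every $x\in(\RR^n)^N$, the number $R(x)$ equals $r(N,n):=2^NN!\,\PP(Y_N\ge n)$.
\end{lemma}

\begin{proof}
If $n=0$, then $L(x)=\RR^N$ meets every chamber. If $n\ge N$, then for almost every $x$ the space $L(x)=\{0\}$ meets none. Both cases agree with the claim, because $0\le Y_N<N$, and together they cover $N=1$. We proceed by induction on $N$, and may assume $1\le n<N$. Conditioning on $\xi_N$ gives
\begin{equation}\label{rec}
r(N,n)=r(N-1,n-1)+(2N-1)\,r(N-1,n).
\end{equation}

\emph{Removing the last vector.} By Fubini's theorem we may fix $x_N\ne0$. Let $\pi:\RR^n\to\RR^{n-1}$ be a linear surjection with kernel $\RR x_N$. Let $a$ range over the $2N-1$ vectors $0,\pm e_1,\dots,\pm e_{N-1}$ of $\RR^{N-1}$, where the $e_i$ form the standard basis. Define
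$$\bar x=(\pi x_1,\dots,\pi x_{N-1}),\qquad x^a=(x_1+a_1x_N,\ \dots,\ x_{N-1}+a_{N-1}x_N).$$
So $x^a$ is obtained by deleting $x_N$, or by merging $\pm x_N$ into one of the other vectors. Write the points of $\RR^N$ as $(v,s)$ with $v\in\RR^{N-1}$. Directly from the definitions,
\begin{itemize}
\item[(i)] $(v,s)\in L(x)$ for some $s$ if and only if $v\in L(\bar x)$;
\item[(ii)] $(v,\langle a,v\rangle)\in L(x)$ if and only if $v\in L(x^a)$.
\end{itemize}
The maps taking $(x_1,\dots,x_{N-1})$ to $\bar x$ and to $x^a$ are a linear surjection and a translation, so preimages of null sets are null. Hence, for almost every $(x_1,\dots,x_{N-1})$, the induction hypothesis applies to $\bar x$ and to all the $x^a$, and moreover $\dim L(x^a)=N-1-n<\dim L(x)$. By (ii), this inequality shows that $L(x)$ is contained in none of the hyperplanes $H_a=\{(v,s):s=\langle a,v\rangle\}$. Fix such an $x$.

\emph{Slicing.} Let $W$ be a chamber of $\RR^{N-1}$. As $v$ varies in $W$, the numbers $0,\pm v_1,\dots,\pm v_{N-1}$ remain distinct and in the same order. The hyperplanes $H_a$ are therefore disjoint inside the cylinder $W\times\RR$, and they slice it into a stack of $2N$ chambers of $\RR^N$. Each chamber of $\RR^N$ arises in this way from exactly one $W$.

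Consider $Q=L(x)\cap(W\times\RR)$. This set is open in $L(x)$, and $L(x)\not\subset H_a$. So if $Q$ meets $H_a$, it meets the chambers of the stack just above and just below $H_a$. It is also convex, so if it meets two chambers of the stack, it meets every $H_a$ between them. Consequently, if $Q$ is nonempty and meets $k$ of the hyperplanes, then it meets exactly $k+1$ chambers.

By (i), $Q$ is nonempty exactly when $W$ meets $L(\bar x)$. By (ii), $Q$ meets $H_a$ exactly when $W$ meets $L(x^a)$. Summing over $W$, we obtain
\begin{equation}\label{key}
R(x)=R(\bar x)+\sum_aR(x^a).
\end{equation}
By the induction hypothesis and (\ref{rec}), the right-hand side is $r(N,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
We first check that, almost surely, the origin is not extremal if and only if
\begin{equation}\label{positive}
\lambda_1S_1+\dots+\lambda_NS_N=0\quad\text{for some }\lambda_1,\dots,\lambda_N>0 .
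\end{equation}
If the origin is interior to the hull, then $-\eps(S_1+\dots+S_N)$ lies in the hull for small $\eps>0$, which gives (\ref{positive}). Conversely, assume (\ref{positive}). The $S_k$ are then linearly dependent. Their rank is almost surely $\min(n,N)$, so they span $\RR^n$. If $\langle u,S_k\rangle\ge0$ for all $k$, then (\ref{positive}) forces all these products to vanish, and so $u=0$.

Now $\sum_k\lambda_kS_k=\sum_iw_iX_i$, where $w_i=\lambda_i+\dots+\lambda_N$. Thus (\ref{positive}) says that $L(X)$ meets the chamber $\{w_1>\dots>w_N>0\}$. By the symmetry of the law of $X$, all chambers are equally likely to be met. By Lemma \ref{count}, the probability of (\ref{positive}) is therefore $\EE[R(X)]/(2^NN!)=\PP(Y_N\ge n)$.
\end{proof}

Return to the sampled Brownian motion, and condition on $N\ge1$. With $t_0=0$, the gaps $\tau_i=t_i-t_{i-1}$ are uniformly distributed on the simplex $\{\tau_i>0,\ \sum_{i\le N}\tau_i<1\}$, so they are exchangeable. The steps are $\sqrt{\tau_i}\,G_i$, where the $G_i$ are standard Gaussian vectors, independent of each other and of the gaps. Hence Theorem \ref{formula} applies. When $N=0$ the origin is extremal and $Y_N<n$. We conclude that
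\begin{equation}\label{poisson}
p(n,\alpha)=\PP(Y_N<n),\qquad N\sim\mathrm{Poisson}(\alpha).
\end{equation}

\section{The Lower Bound}\label{seclower}

The inequality $\alpha(n)\ge e^n-1$ is immediate from the next estimate.

\begin{theorem}\label{lower}
For all $n\ge1$ and $\alpha>0$, we have $1-p(n,\alpha)\le\dfrac{\log(1+\alpha)}{2n}$.
\end{theorem}

\begin{proof}
For fixed $N\ge1$, Markov's inequality gives
\begin{equation}\label{tail1}
\PP(Y_N\ge n)\le\frac1n\sum_{k=2}^N\frac1{2k}\le\frac{\log N}{2n}.
\end{equation}
So $\PP(Y_N\ge n)\le\log(1+N)/(2n)$ for every $N\ge0$. Average over $N$ in (\ref{poisson}), using the concavity of the logarithm.
\end{proof}

\section{The Upper Bound}\label{secupper}

Taking $\alpha=2\cdot16^n$ in the next estimate completes the proof of Theorem \ref{main}.

\begin{theorem}\label{upper}
For all $n\ge1$ and $\alpha>0$, we have $p(n,\alpha)\le2^{n-1}(2/\alpha)^{1/4}$.
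\end{theorem}

\begin{proof}
Fix $N\ge0$. Since $\sum_{k=2}^N\frac1k\ge\log\frac{N+1}2$, Markov's inequality for $2^{-Y_N}$ gives
\begin{equation}\label{tail2}
\PP(Y_N<n)\le2^{n-1}\prod_{k=2}^N\Big(1-\frac1{4k}\Big)\le2^{n-1}\Big(\frac2{N+1}\Big)^{1/4}.
\end{equation}
For $N\sim\mathrm{Poisson}(\alpha)$ we have $\EE\frac1{N+1}=\frac{1-e^{-\alpha}}\alpha\le\frac1\alpha$. Average over $N$ in (\ref{poisson}), using the concavity of the fourth root.
\end{proof}

\section{The Discrete Setting}\label{secdiscrete}

Lattice steps have no density, so Theorem \ref{formula} does not apply to them directly. It survives up to a factor of $2n$.

\begin{lemma}\label{lattice}
Let $q_N$ be the probability that the origin is extremal for the simple random walk on $\ZZ^n$ with $N\ge1$ steps. Then
$$\PP(Y_N<n)\le q_N\le2n\,\PP(Y_N<n).$$
\end{lemma}

\begin{proof}
Put $M_N=\max_{|u|=1}\min_{1\le k\le N}\langle u,S_k\rangle$. This is a continuous function of the steps, and the origin is extremal exactly when $M_N\ge0$. As in \cite[Proposition 2.12]{KVZ}, add $\eps G_i$ to the $i$-th step, where the $G_i$ are independent standard Gaussian vectors, independent of the walk. Theorem \ref{formula} applies to the perturbed walk for every $\eps>0$. Letting $\eps\to0$ and applying Fatou's lemma to the open conditions $M_N>0$ and $M_N<0$, we get
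\begin{equation}\label{sandwich}
\PP(M_N>0)\le\PP(Y_N<n)\le\PP(M_N\ge0)=q_N .
\end{equation}

Now take a walk with $N+1$ steps, and condition on all steps but the first. With probability $q_N$, there is a unit vector $u$ such that $\langle u,S_k-S_1\rangle\ge0$ for all $1\le k\le N+1$. At least one of the $2n$ possible first steps has $\langle u,S_1\rangle>0$, and for that step $M_{N+1}>0$. Hence
$$\frac{q_N}{2n}\le\PP(M_{N+1}>0)\le\PP(M_N>0),$$
and (\ref{sandwich}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
If $q_N\le\frac12$, then $\PP(Y_N\ge n)\ge\frac12$ by Lemma \ref{lattice}, and (\ref{tail1}) gives $N\ge e^n$. For $N=32\,n^4\,16^n$, the lemma and (\ref{tail2}) give $q_N\le n2^n(2/N)^{1/4}=\frac12$.
\end{proof}

\section{Remarks and Further Questions}\label{secremarks}

\subsection{The correct exponent}

The threshold $e^{2n+o(n)}$, found in \cite{KVZ} for walks in general position, follows by tuning the use of Markov's inequality. Let $0<\delta\le\frac12$. We have $\EE(1\pm\delta)^{Y_N}\le e^{\pm\delta\,\EE Y_N}$ and $\log(1\pm\delta)\ge\pm\delta-\delta^2$. So for fixed $N$,
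\begin{align*}
\PP(Y_N\ge n)&\le e^{n\delta^2}\Big(\frac{N+1}{e^{2n}}\Big)^{\delta/2},\\
\PP(Y_N<n)&\le e^{n\delta^2}\Big(\frac{2e^{2n}}{N+1}\Big)^{\delta/2}.
\end{align*}
Take $\delta=1/(2\sqrt n)$ and average over $N$ as before. This gives
$$e^{2n-4\sqrt n}-1\le\alpha(n)\le2e^{2n+4\sqrt n}.$$
For $n\ge2$, the choice $\delta=\frac12\sqrt{(\log n)/n}$ absorbs the factor $2n$ in Lemma \ref{lattice}, and gives $\log N(n)=2n+O(\sqrt{n\log n})$.

\subsection{Comparison with independent points}

In the proof of Lemma \ref{count}, replace chambers by orthants and keep only $a=0$. Identity (\ref{key}) becomes Pascal's rule, each $\xi_k$ becomes a fair coin, and one recovers Wendel's theorem. The only change required for a random walk is that each cylinder is cut $2N-1$ times instead of once.

\subsection{Possible further research}

We have not treated the application in \cite{E} to covering times of the sphere, which concerns the whole Brownian path. Sharp results on the convex hull of that path can be found in \cite{TY} and \cite{K}. For the lattice walk, the factor $2n$ in Lemma \ref{lattice} leaves a gap that our argument does not close.

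\begin{question}
Does $N(n)/\alpha(n)$ stay bounded as $n\to\infty$?
\end{question}

\end{document}
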